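\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HT}{\mathcal{Z}}
\newcommand{\Hom}{\mathrm{HOM}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\fix}[1]{^{\langle #1\rangle}}
\newcommand{\co}{\colon\thinspace}

\begin{document}

\title{A sharp Sunada theorem for the $\Gamma$-spectra of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Farsi, Proctor, and Seaton attached a $\Gamma$-spectrum to each compact Riemannian orbifold and finitely generated group $\Gamma$, and gave a sufficient condition of Sunada type for two orbifolds to be $\Gamma$-isospectral. We weaken their condition and prove a converse. For any action of a finite group on a closed manifold, a finite count decides whether the quotients by two subgroups are $\Gamma$-isospectral for every invariant metric, and if they are not, then their $\Gamma$-spectra differ for an open dense set of invariant metrics. We also determine exactly which classes of groups arise as the class of all $\Gamma$ for which two orbifolds are $\Gamma$-isospectral. Each is realized by two flat metrics on one connected effective orbifold. In particular, $\Gamma$-isospectrality implies $\Gamma'$-isospectrality if and only if $\Gamma$ and $\Gamma'$ have the same finite quotients.
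\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec-Intro}

The Laplace spectrum of a compact orbifold carries only partial information about its singularities. It determines the dimension and volume \cite{farsi}, and Dryden, Gordon, Greenwald, and Webb showed how the singular strata enter the heat invariants \cite{dggw}. However, Shams, Stanhope, and Webb found isospectral orbifolds with nonisomorphic isotropy groups \cite{ssw}, and Rossetti, Schueth, and Weilandt found pairs whose maximal isotropy orders differ \cite{rsw}. Many such examples come from Sunada's theorem \cite{sunada}, by which almost conjugate finite groups of isometries have isospectral quotients. The method has been extended by Sutton \cite{sutton}, by Parzanchevski \cite{parz}, and recently to metric measure spaces by Tadman \cite{tadman}. When the ambient group is finite, Pesce proved that the converse of Sunada's theorem holds for an open dense set of invariant metrics \cite{pesce}. The related question of generic irreducibility of eigenspaces is studied by Zelditch \cite{zelditch} and by Morozov and Shelukhin \cite{ms}. All of these results concern the usual spectrum.

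To capture more of the singular set, Farsi, Proctor, and Seaton introduced the \emph{$\Gamma$-spectrum} of an orbifold, where $\Gamma$ is a finitely generated group \cite{fps}. It is the union of the spectra of the $\Gamma$-sectors, and is the usual spectrum when $\Gamma$ is trivial. They showed that the $\Z$-spectrum distinguishes the examples of \cite{ssw} and \cite{rsw}. They also proved a Sunada theorem for the $\Gamma$-spectrum \cite[Theorem 4.2]{fps}, which to our knowledge is the strongest criterion available. It requires the sectors of the two orbifolds to be matched so that Sunada's theorem applies to each matched pair.

In this paper, we replace the matching by a weaker counting condition (Theorem~\ref{thm-sufficient}) and obtain a criterion that is both necessary and sufficient (Theorem~\ref{thm-main}). Given an action of a finite group $G$ on a closed manifold $M$ and subgroups $H_1,H_2\leq G$, the criterion is a finite list of equalities between numbers of homomorphisms from $\Gamma\times\Z$. If they hold, then $H_1\backslash M$ and $H_2\backslash M$ are $\Gamma$-isospectral for every invariant metric. If one fails, then the $\Gamma$-spectra differ for an open dense set of invariant metrics. For trivial $\Gamma$, this recovers the theorems of Sunada and Pesce. It follows that the quotients are $\Gamma$-isospectral for every isometric action of $G$ if and only if
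\[
    |(G/H_1)^L| = |(G/H_2)^L|
    \quad\text{for each $L\leq G$ that is a quotient of $\Gamma\times\Z$.}
\]
This produces $\Z$-isospectral quotients of a round sphere whose sectors cannot be matched. It also shows that the maximal isotropy order is not determined by the $\Gamma$-spectra of all solvable groups together, nor by those of all groups with a given number of generators.

We also determine for which groups $\Gamma$ an arbitrary pair of orbifolds can be $\Gamma$-isospectral. By Theorem~\ref{thm-flat}, the classes that occur are exactly the solution classes of equations
\[
    c_1|\Hom(\Gamma,A_1)| + \cdots + c_r|\Hom(\Gamma,A_r)| = 0,
\]
where the $A_i$ are finite groups and the $c_i$ are integers. Each such class is realized by two flat metrics on a connected, effective, orientable orbifold. Consequently, for finitely many groups with distinct profinite completions, one may prescribe freely which of the corresponding spectra agree. For instance, $\Z$-isospectral orbifolds need not be isospectral. By comparison, the pair in \cite{fps} that is $\Z$-isospectral but not $\Z^2$-isospectral is obtained from trivial group actions. The closest other result that we know concerns the $\Gamma$-Euler--Satake characteristics: DuVal, Schulte, Seaton, and Taylor showed that no finite collection of them classifies orientable $2$-orbifolds \cite{dsst}.

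Section~\ref{sec-Background} fixes notation and describes how the $\Gamma$-spectrum varies with $\Gamma$. The flat orbifolds are constructed in Section~\ref{sec-Flat}. Section~\ref{sec-Sunada}, which can be read independently of Section~\ref{sec-Flat}, contains the Sunada theorem, its converse, and the resulting examples.

\section{Background and definitions}
\label{sec-Background}

Throughout, $\Gamma$ is a finitely generated discrete group. Manifolds are smooth and closed, but need not be connected. As in \cite{fps}, an orbifold is presented as $G\ltimes M$, where $G$ is a compact Lie group acting on a manifold $M$ with finite isotropy groups. Every compact effective orbifold has such a presentation. When $G$ is finite, we also write $G\backslash M$ for this orbifold. The Laplacian $\Delta$ acts on functions and is nonnegative.

\subsection{$\Gamma$-Sectors and the $\Gamma$-spectrum}
\label{subsec-Sectors}

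For $\varphi\in\Hom(\Gamma,G)$, write $(\varphi)$ for its conjugacy class, $M\fix{\varphi}$ for the fixed point set of its image, and $C_G(\varphi)$ for the centralizer of its image.

\begin{definition}[\cite{fps}]
The \emph{$\Gamma$-sectors} of a Riemannian orbifold $O=G\ltimes M$ are the connected components of
\[
    \widetilde{O}_\Gamma
    = \bigsqcup_{(\varphi)\in\Hom(\Gamma,G)/G} C_G(\varphi)\ltimes M\fix{\varphi},
\]
with their induced metrics. The \emph{$\Gamma$-spectrum} of $O$ is the union, with multiplicities, of their Laplace spectra. Orbifolds with equal $\Gamma$-spectra are \emph{$\Gamma$-isospectral}.
\end{definition}

There are finitely many sectors, and they are independent of the presentation; see \cite[Section 2.1]{fps}. The \emph{$\Gamma$-heat trace} $\HT_\Gamma(O)$ is the function $\sum_\lambda e^{-\lambda t}$ of $t>0$, summed over the $\Gamma$-spectrum. It determines the $\Gamma$-spectrum. We let $\mathcal{I}(O_1,O_2)$ denote the class of all $\Gamma$ for which $O_1$ and $O_2$ are $\Gamma$-isospectral.

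\subsection{Equivariant heat traces}
\label{subsec-Traces}

For an isometry $w$ of a Riemannian manifold $N$, set
\[
    \tau(N,w)(t)=\Tr\big(w^\ast e^{-t\Delta}\big).
\]
This function is multiplicative under Riemannian products. It equals the sum of $\tau(F,w|_F)$ over the components $F$ of $N$ with $wF=F$, and is $0$ if $N$ is empty.

We identify an element of $\Hom(\Gamma\times\Z,H)$ with a pair $(\varphi,h)$, where $\varphi\in\Hom(\Gamma,H)$ and $h\in C_H(\varphi)$. The following is the spectral counterpart of a familiar formula for orbifold Euler characteristics; compare \cite{tamanoi}.

\begin{lemma}
\label{lem-trace}
If a finite group $H$ acts on $M$ by isometries, then
\[
    \HT_\Gamma(H\backslash M)
    =\frac{1}{|H|}\sum_{(\varphi,h)\in\Hom(\Gamma\times\Z,H)}\tau\big(M\fix{\varphi},h\big).
\]
\end{lemma}

\begin{proof}
Averaging over $C_H(\varphi)$ projects onto the invariant functions. The heat trace of $C_H(\varphi)\ltimes M\fix{\varphi}$ is therefore the average of $\tau(M\fix{\varphi},h)$ over $h\in C_H(\varphi)$. Sum over the classes $(\varphi)$, each of which has $|H|/|C_H(\varphi)|$ elements.
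\end{proof}

\subsection{Dependence on the group $\Gamma$}
\label{subsec-Dependence}

For a finite group $A$, let $\nu_A(\Gamma)$ be the number of normal subgroups of $\Gamma$ with quotient isomorphic to $A$.

\begin{definition}
A \emph{counting function} is a finite rational linear combination of the functions $\Gamma\mapsto\nu_A(\Gamma)$.
\end{definition}

Sorting homomorphisms by their images, as in \cite{lovasz}, gives
\begin{equation}
\label{eq-hom}
    |\Hom(\Gamma,A)|=\sum_{K\leq A}|\Aut(K)|\,\nu_K(\Gamma).
\end{equation}
By induction on $|A|$, the counting functions are also the rational linear combinations of the functions $|\Hom(\,\cdot\,,A)|$. Since $\Hom(\Gamma,A\times B)=\Hom(\Gamma,A)\times\Hom(\Gamma,B)$, they form a ring containing the rational constants.

Let $\HT_A^\ast(O)$ be the sum of the heat traces of those $A$-sectors of $O$ that correspond to injective homomorphisms. It is nonzero exactly when $A$ embeds in an isotropy group of $O$. By compactness, this happens for finitely many isomorphism classes of $A$.

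\begin{proposition}
\label{prop-decomp}
For each compact Riemannian orbifold $O$,
\begin{equation}
\label{eq-decomp}
    \HT_\Gamma(O)=\sum_A\nu_A(\Gamma)\,\HT_A^\ast(O),
\end{equation}
where $A$ runs over the isomorphism classes of finite groups. Moreover:
\begin{enumerate}
\item[(a)] For any $O_1$ and $O_2$, the class $\mathcal{I}(O_1,O_2)$ is the zero set of a counting function.
\item[(b)] If $\Gamma$ and $\Gamma'$ have the same finite quotients, then $\HT_\Gamma(O)=\HT_{\Gamma'}(O)$.
\item[(c)] If $\mathcal{I}(O_1,O_2)$ contains every group of order at most $n$, then $\HT_A^\ast(O_1)=\HT_A^\ast(O_2)$ whenever $|A|\leq n$. In particular, orbifolds that are $\Gamma$-isospectral for all $\Gamma$ have the same maximal isotropy order.
\end{enumerate}
\end{proposition}

\begin{proof}
If $M\fix{\varphi}\neq\emptyset$, then $\varphi$ has finite image. Fix a normal subgroup $N$ of finite index and an isomorphism $\Gamma/N\cong A$. The homomorphisms with kernel $N$ then correspond to the injective homomorphisms from $A$, and the correspondence preserves images and conjugacy. Summing over $N$ gives Equation~\eqref{eq-decomp}.

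For each $\lambda$, the difference between the multiplicities of $\lambda$ in the $\Gamma$-spectra of $O_1$ and $O_2$ is thus a counting function. These functions all lie in the span of finitely many $\nu_A$. If $f_1,\dots,f_k$ is a basis of their span, then $\mathcal{I}(O_1,O_2)$ is the zero set of $f_1^2+\cdots+f_k^2$. This proves (a).

For (b), we use a standard argument; see \cite{dfpr}. Let $\Gamma(n)$ be the intersection of the finitely many normal subgroups of $\Gamma$ of index at most $n$. By hypothesis $\Gamma'$ surjects onto $\Gamma/\Gamma(n)$, and any such surjection is trivial on $\Gamma'(n)$. By symmetry, the finite groups $\Gamma/\Gamma(n)$ and $\Gamma'/\Gamma'(n)$ are isomorphic. Hence $\nu_A(\Gamma)=\nu_A(\Gamma')$ for $|A|\leq n$.

Finally, $\nu_A(A)=1$, and any other group $K$ with $\nu_K(A)\neq0$ is smaller than $A$. So (c) follows from Equation~\eqref{eq-decomp} by induction on $|A|$.
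\end{proof}

\section{Flat orbifolds and their $\Gamma$-spectra}
\label{sec-Flat}

In this section, we show that Proposition~\ref{prop-decomp}(a) is the only restriction on the class $\mathcal{I}(O_1,O_2)$.

\begin{theorem}
\label{thm-flat}
Let $f$ be a counting function. There are diffeomorphic compact, connected, effective, orientable flat orbifolds $O_1$ and $O_2$, and a function $\omega$ of $t$ that is not identically zero, such that for every $\Gamma$,
\[
    \HT_\Gamma(O_1)-\HT_\Gamma(O_2)=f(\Gamma)\,\omega.
\]
Hence a class of finitely generated groups has the form $\mathcal{I}(O_1,O_2)$ if and only if it is the zero set of a counting function.
\end{theorem}

The two orbifolds will fiber over tori with a common fiber. In Section~\ref{subsec-Fiber}, we build the fiber so that a signed sum of traces of its isometries is proportional to $f(\Gamma)$. In Section~\ref{subsec-Base}, we choose two bases that extract exactly this signed sum. The use of elementary abelian $2$-groups acting on tori is in the spirit of Miatello and Rossetti \cite{mr}. We make no attempt to keep the dimension small.

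Let $T=\R^2/\Z^2$ be the square torus. Its heat trace, and the trace of the translation by $(\frac12,0)$, are respectively
\[
    \theta(t)=\sum_{m\in\Z^2}e^{-4\pi^2|m|^2t},
    \qquad
    \eta(t)=\sum_{m\in\Z^2}(-1)^{m_1}e^{-4\pi^2|m|^2t}.
\]
Clearly $\eta<\theta$, and $\eta>0$ because the heat kernel is positive. The isometry $-1$ interchanges the exponentials with frequencies $m$ and $-m$, so $\tau(T,-1)=1$. If the metric of $T$ is multiplied by $1/r$, then the heat trace becomes $\theta(rt)$, while the trace of $-1$ is still $1$. Let $\Theta$ be the ring generated by $1$ and the functions $\theta(rt)$ with $r>0$ rational. Its elements are real analytic on $(0,\infty)$, so it is an integral domain.

\subsection{The fiber}
\label{subsec-Fiber}

Let $A$ be a finite group of order $n>1$. It acts effectively on the product $T^A$ of $n$ copies of $T$, permuting the factors by left translation. This action commutes with $-1$. For $(\varphi,a)\in\Hom(\Gamma\times\Z,A)$, set
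\[
    x(\varphi,a)=\tau\big((T^A)\fix{\varphi},a\big),
    \qquad
    y(\varphi,a)=\tau\big((T^A)\fix{\varphi},-a\big).
\]

\begin{lemma}
\label{lem-select}
There are homogeneous polynomials $P,Q\in\Theta[x,y]$ of the same positive degree and a nonzero $v\in\Theta$, all independent of $\Gamma$, with the following properties. At the point $(x(\varphi,a),y(\varphi,a))$, the value of $P$ is $v$ if $\varphi$ is surjective and $0$ otherwise. The value of $Q$ is $v$ if both $\varphi$ and $a$ are trivial and $0$ otherwise.
\end{lemma}

\begin{proof}
Let $K=\varphi(\Gamma)$, let $k=|K|$, and let $\ell\geq1$ be least with $a^\ell\in K$. Then $k\ell=|\langle K,a\rangle|$ divides $n$. The set $(T^A)\fix{\varphi}$ is a product of $n/k$ copies of $T$, indexed by the right cosets of $K$, each with its metric multiplied by $k$. The element $a$ permutes these copies in cycles of length $\ell$.

If $S$ is a trace class operator, then the composition of $S^{\otimes\ell}$ with an $\ell$-cycle of the tensor factors has trace $\Tr(S^\ell)$. Applying this to $S=(\pm1)^\ast e^{-t\Delta}$ on one copy gives
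\[
    x(\varphi,a)=\theta_{k,\ell}:=\theta(\ell t/k)^{n/(k\ell)},
    \qquad
    y(\varphi,a)=
    \begin{cases}
        \theta_{k,\ell}, & \ell\text{ even},\\
        1, & \ell\text{ odd}.
    \end{cases}
\]
As $t\to\infty$, we have $\theta_{k,\ell}-1\sim\frac{4n}{k\ell}e^{-4\pi^2\ell t/k}$. Thus $\theta_{k,\ell}\neq1$, and $\theta_{k,\ell}$ determines $k\ell$ and $\ell/k$, hence $(k,\ell)$. For $j\in\{1,n\}$, define
\[
    R_j(x,y)=(x-y)\prod_{\substack{k\ell\mid n\\ (k,\ell)\neq(j,1)}}(x-\theta_{k,\ell}\,y).
\]
At $(x(\varphi,a),y(\varphi,a))$, the first factor vanishes if $\ell$ is even. Another factor vanishes if $\ell$ is odd and $(k,\ell)\neq(j,1)$. If $(k,\ell)=(j,1)$, then the value is $\rho_j:=R_j(\theta_{j,1},1)\neq0$.

Now $(k,\ell)=(n,1)$ exactly when $\varphi$ is surjective, and $(k,\ell)=(1,1)$ exactly when $\varphi$ and $a$ are trivial. So we may take $P=\rho_1R_n$, $Q=\rho_nR_1$, and $v=\rho_1\rho_n$.
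\end{proof}

\begin{lemma}
\label{lem-fiber}
Let $f$ be a counting function. There are a finite group $A$, a nontrivial elementary abelian $2$-group $E$, an orientation-preserving isometric action of $A\times E$ on a flat torus $X$ with $A$ acting effectively, a function $c\co E\to\{-1,0,1\}$ with $c(0)=0$, and a nonzero $v\in\Theta$ such that for every $\Gamma$,
\[
    \sum_{e\in E}c(e)\sum_{(\varphi,a)\in\Hom(\Gamma\times\Z,A)}
    \tau\big(X\fix{\varphi},(a,e)\big)=f(\Gamma)\,v.
\]
\end{lemma}

\begin{proof}
We may replace $f$ by a positive integer multiple, since the multiple can be absorbed into $v$. We may therefore write
\[
    f=b_0+\sum_{i=1}^s b_i\kappa_i\nu_{A_i},
\]
where the $b_i$ are integers, the $A_i$ are nontrivial finite groups, and $\kappa_i$ is the product of $|\Aut(A_i)|$ and the order of the center of $A_i$. Note that $\kappa_i\nu_{A_i}(\Gamma)$ is the number of $(\varphi,a)\in\Hom(\Gamma\times\Z,A_i)$ with $\varphi$ surjective.

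Let $P_i,Q_i\in\Theta[x_i,y_i]$, of degree $d_i$, and $v_i\in\Theta$ be given by Lemma~\ref{lem-select} for $A_i$. Set $A=\prod_iA_i$, $v=\prod_iv_i$, and
\[
    \Pi=b_0\prod_{j}Q_j+\sum_{i=1}^s b_iP_i\prod_{j\neq i}Q_j.
\]
For $(\varphi,a)\in\Hom(\Gamma\times\Z,A)$ with components $(\varphi_i,a_i)$, let $\Pi(\varphi,a)$ be the value of $\Pi$ at $x_i=x(\varphi_i,a_i)$, $y_i=y(\varphi_i,a_i)$. The components vary independently, so
\begin{equation}
\label{eq-Pi}
    \sum_{(\varphi,a)}\Pi(\varphi,a)=f(\Gamma)\,v.
\end{equation}

The polynomial $\Pi$ is homogeneous of degree $d_i$ in $(x_i,y_i)$ for each $i$. Allowing repeated and cancelling terms, we can write $\Pi=\sum_{j=1}^J\epsilon_j\Pi_j$ with $J\geq1$ and $\epsilon_j=\pm1$, where each $\Pi_j$ has the form
\begin{equation}
\label{eq-monomial}
    \theta(r_1t)\cdots\theta(r_mt)\prod_{i=1}^s x_i^{n_i}y_i^{d_i-n_i},
    \qquad m\geq0.
\end{equation}
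Let $Y$ be a product of rescaled copies of $T$, containing one copy with heat trace $\theta(rt)$ for each occurrence of a factor $\theta(rt)$ in each $\Pi_j$. Set
\[
    X=Y\times\prod_{i=1}^s\big(T^{A_i}\big)^{d_i}.
\]
The group $A$ acts trivially on $Y$ and through $A_i$ on each copy of $T^{A_i}$. This action is effective.

Given $\Pi_j$ as in \eqref{eq-monomial}, let $\sigma_j$ be the isometry of $X$ that is the identity on the $m$ factors of $Y$ belonging to $\Pi_j$ and on the first $n_i$ copies of each $T^{A_i}$, and is $-1$ on all other factors. By multiplicativity, $\tau(X\fix{\varphi},a\sigma_j)=\Pi_j(\varphi,a)$ for every $(\varphi,a)$. The $\sigma_j$ have order at most $2$ and commute with each other and with $A$. All of these maps preserve orientation because $T$ has dimension $2$.

Let $E=(\Z_2)^J$, with its $j$th basis vector $e_j$ acting as $\sigma_j$. Put $c(e_j)=\epsilon_j$, and put $c=0$ elsewhere. The claim is now Equation~\eqref{eq-Pi}.
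\end{proof}

\subsection{The base}
\label{subsec-Base}

The next lemma uses Fourier inversion, as one does to construct a binary linear code with prescribed weights.

\begin{lemma}
\label{lem-base}
Let $E$ be a nontrivial elementary abelian $2$-group, and let $c\co E\to\{-1,0,1\}$ satisfy $c(0)=0$. There are equivariantly diffeomorphic flat tori $N_1$ and $N_2$, on which $E$ acts freely by translations, and a positive function $u$ of $t$ such that
\[
    \tau(N_1,e)-\tau(N_2,e)=c(e)\,u\qquad\text{for all }e\in E.
\]
\end{lemma}

\begin{proof}
Let $q=|E|$ and let $S\subseteq E\smallsetminus\{0\}$. For each character $\xi\co E\to\{\pm1\}$, including the trivial one, set $m_\xi=q-\sum_{s\in S}\xi(s)$, a positive integer. By orthogonality, $\sum_\xi m_\xi\xi(e)$ is $q^2$ if $e=0$, is $-q$ if $e\in S$, and is $0$ otherwise.

Let $N_S=\prod_\xi T^{m_\xi}=T^{q^2}$. Let $e\in E$ translate each copy of $T$ labelled $\xi$ by $(\frac12,0)$ if $\xi(e)=-1$, and fix it otherwise. A nonzero $e$ moves $(q^2+q)/2$ copies if $e\in S$, and $q^2/2$ copies if $e\notin S$. Thus the action is free, and
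\[
    \tau(N_S,e)=
    \begin{cases}
        \theta^{q^2}, & e=0,\\
        (\theta\eta)^{q^2/2}(\eta/\theta)^{q/2}, & e\in S,\\
        (\theta\eta)^{q^2/2}, & \text{otherwise}.
    \end{cases}
\]
Take $S=c^{-1}(-1)$ for $N_1$ and $S=c^{-1}(1)$ for $N_2$. The required identity then holds with $u=(\theta\eta)^{q^2/2}\big(1-(\eta/\theta)^{q/2}\big)$.

The two actions are given by embeddings of $E$ in the $2$-torsion subgroup of $T^{q^2}$. These differ by an element of $GL_{2q^2}(\Z/2\Z)$. That element is a product of elementary matrices, so it lifts to $SL_{2q^2}(\Z)$. The lift is an equivariant diffeomorphism.
\end{proof}

\subsection{Prescribing $\Gamma$-isospectrality}
\label{subsec-Prescribe}

\begin{proof}[Proof of Theorem~\ref{thm-flat}]
Take $A$, $E$, $X$, $c$, and $v$ from Lemma~\ref{lem-fiber}, and then $N_1$, $N_2$, and $u$ from Lemma~\ref{lem-base}. Let $A$ act trivially on $N_i$, and set
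\[
    O_i=(A\times E)\backslash(X\times N_i),\qquad i=1,2.
\]
These orbifolds are compact, connected, flat, orientable, and diffeomorphic. They are effective because $E$ acts freely on $N_i$ and $A$ acts effectively on $X$.

A homomorphism $\Gamma\to A\times E$ whose image has a fixed point must take values in $A$. Hence Lemma~\ref{lem-trace} gives
\[
    \HT_\Gamma(O_i)=\frac{1}{|A||E|}\sum_{e\in E}\tau(N_i,e)
    \sum_{(\varphi,a)\in\Hom(\Gamma\times\Z,A)}\tau\big(X\fix{\varphi},(a,e)\big).
\]
Subtracting yields the first assertion with $\omega=uv/(|A||E|)$. Then $\mathcal{I}(O_1,O_2)$ is the zero set of $f$, and Proposition~\ref{prop-decomp}(a) completes the proof.
\end{proof}

Recall that two finitely generated groups have the same finite quotients if and only if their profinite completions are isomorphic \cite{dfpr}.

\begin{corollary}
\label{cor-independent}
Suppose that no two of $\Gamma_1,\dots,\Gamma_n$ have the same finite quotients, and let $S\subseteq\{1,\dots,n\}$. There are two flat metrics on a compact, connected, effective, orientable orbifold that are $\Gamma_i$-isospectral if and only if $i\in S$. In particular, $\Gamma$-isospectrality implies $\Gamma'$-isospectrality if and only if $\Gamma$ and $\Gamma'$ have the same finite quotients.
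\end{corollary}

\begin{proof}
For $i\neq j$, choose a finite group $A_{ij}$ that is a quotient of exactly one of $\Gamma_i$ and $\Gamma_j$. The counting function
\[
    f=\sum_{i\notin S}\,\prod_{j\neq i}\big(\nu_{A_{ij}}-\nu_{A_{ij}}(\Gamma_j)\big)
\]
vanishes at $\Gamma_i$ exactly when $i\in S$. Apply Theorem~\ref{thm-flat}, and for the last statement also Proposition~\ref{prop-decomp}(b).
\end{proof}

\begin{example}
\label{ex-ranks}
The sets of the form $\{\ell\geq0:\Z^\ell\in\mathcal{I}(O_1,O_2)\}$ are exactly the finite sets and the set of all nonnegative integers.

Indeed, $\nu_A(\Z^\ell)=0$ if $A$ is nonabelian. If $A$ is abelian, then inverting Equation~\eqref{eq-hom} expresses $\nu_A(\Z^\ell)$ as a fixed linear combination of the numbers $|K|^\ell$ with $K\leq A$. So for any counting function, $f(\Z^\ell)$ is a finite sum $\sum_{m\geq1}c_mm^\ell$, which is either identically zero or nonzero for all large $\ell$. Conversely, a finite set $S$ is realized by $f=\prod_{s\in S}(\nu_{\Z_2}+1-2^s)$, since $\nu_{\Z_2}(\Z^\ell)=2^\ell-1$.

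Taking $S=\{1\}$ gives connected effective orbifolds that are $\Z$-isospectral but not isospectral.
\end{example}

\section{The Sunada method and its converse}
\label{sec-Sunada}

Finite subgroups $H_1$ and $H_2$ of a group $G$ are \emph{almost conjugate} if they contain equally many elements of each conjugacy class of $G$. We begin with the theorem to be improved. We state its bijection in terms of conjugacy classes of homomorphisms, which is how it is used in the original proof.

\begin{theorem}[{\cite[Theorem 4.2]{fps}}]
\label{thm-fps}
Let $G$ act isometrically on a closed Riemannian manifold $M$, and let $H_1,H_2\leq G$ be finite and almost conjugate. Suppose that the classes $(\varphi)\in\Hom(\Gamma,H_1)/H_1$ and $(\psi)\in\Hom(\Gamma,H_2)/H_2$ with nonempty fixed point sets can be matched bijectively as follows: for matched classes, there is an isometry $i\co M\fix{\varphi}\to M\fix{\psi}$ such that $iC_{H_1}(\varphi)i^{-1}$ and $C_{H_2}(\psi)$ are almost conjugate in the isometry group of $M\fix{\psi}$. Then $H_1\backslash M$ and $H_2\backslash M$ are $\Gamma$-isospectral.
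\end{theorem}

\subsection{A necessary and sufficient condition}
\label{subsec-Criterion}

By a \emph{pair} $(F,w)$, we mean a closed connected submanifold $F\subseteq M$ together with a diffeomorphism $w$ of $F$. We call the pair \emph{rigid} if $F$ is a point, or if $F$ is a circle and $w$ reverses its orientation. If $(F,w)$ is rigid and $w$ is an isometry, then $\tau(F,w)=1$, because a reflection of a circle has trace zero on each eigenspace with positive eigenvalue.

A group $G$ acting on $M$ acts on pairs by $\sigma(F,w)=(\sigma F,\sigma w\sigma^{-1})$. Given a metric on $M$, two pairs $(F,w)$ and $(F',w')$ are \emph{isometric} if some isometry $F\to F'$ conjugates $w$ to $w'$.

\begin{definition}
\label{def-weight}
Let a finite group $H$ act on $M$, and let $\mathcal{C}$ be a set of pairs. Consider the triples $(\varphi,h,F)$ such that $(\varphi,h)\in\Hom(\Gamma\times\Z,H)$, $F$ is a component of $M\fix{\varphi}$ with $hF=F$, and $(F,h|_F)\in\mathcal{C}$. The \emph{$\Gamma$-weight} $\mu_H(\mathcal{C})$ is the number of these triples divided by $|H|$.
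\end{definition}

\begin{theorem}
\label{thm-sufficient}
Let finite groups $H_1$ and $H_2$ act isometrically on a closed Riemannian manifold $M$. Suppose that $\mu_{H_1}(\mathcal{C})=\mu_{H_2}(\mathcal{C})$ when $\mathcal{C}$ is the set of all rigid pairs and when $\mathcal{C}$ is any isometry class of nonrigid pairs. Then $H_1\backslash M$ and $H_2\backslash M$ are $\Gamma$-isospectral. These hypotheses are implied by those of Theorem~\ref{thm-fps}.
\end{theorem}

\begin{proof}
Splitting each trace in Lemma~\ref{lem-trace} over components gives
\begin{equation}
\label{eq-weights}
    \HT_\Gamma(H\backslash M)=\sum_{(F,w)}\mu_H(\{(F,w)\})\,\tau(F,w),
\end{equation}
summed over the finitely many pairs of nonzero weight. The trace $\tau(F,w)$ depends only on the isometry class of the pair, and equals $1$ if the pair is rigid. This proves the first statement.

For the second, let $\mathcal{C}$ be a union of isometry classes. For an isometry $h$ of $M\fix{\varphi}$, let $n_\varphi(h)$ be the number of $h$-invariant components $F$ with $(F,h|_F)\in\mathcal{C}$. Then $\mu_H(\mathcal{C})$ is the sum over $(\varphi)$ of the average of $n_\varphi$ on $C_H(\varphi)$. The function $n_\varphi$ is a class function on the isometry group of $M\fix{\varphi}$, and an isometry $i$ as in Theorem~\ref{thm-fps} carries it to $n_\psi$. So matched classes contribute equal averages.
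\end{proof}

Example~\ref{ex-spheres} shows that Theorem~\ref{thm-sufficient} is strictly stronger than Theorem~\ref{thm-fps}. If isometry classes are replaced by $G$-orbits, the condition no longer refers to a metric, and it becomes necessary as well as sufficient. We give the space of $G$-invariant metrics the $C^\infty$ topology.

\begin{theorem}
\label{thm-main}
Let a finite group $G$ act smoothly on a closed manifold $M$, let $H_1,H_2\leq G$, and let $\Gamma$ be a finitely generated group. The following are equivalent.
\begin{enumerate}
\item[(i)] We have $\mu_{H_1}(\mathcal{C})=\mu_{H_2}(\mathcal{C})$ when $\mathcal{C}$ is the set of all rigid pairs and when $\mathcal{C}$ is any $G$-orbit of nonrigid pairs.
\item[(ii)] The orbifolds $H_1\backslash M$ and $H_2\backslash M$ are $\Gamma$-isospectral for every $G$-invariant metric.
\item[(iii)] They are $\Gamma$-isospectral for a nonempty open set of $G$-invariant metrics.
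\end{enumerate}
If these conditions fail, then the $\Gamma$-spectra differ for an open dense set of $G$-invariant metrics.
\end{theorem}

The difficulty is that the $\Gamma$-spectrum does not record the sector to which an eigenvalue belongs. Discrepancies in different dimensions really can cancel, as they do in Example~\ref{ex-ranks}. We will isolate one fixed point component by a local change of metric and then apply the following lemma. The conformal variation in its proof is familiar from work on generic simplicity of eigenvalues, such as \cite{bu}.

\begin{lemma}
\label{lem-variation}
Let $W$ be a finite group of isometries of a closed connected Riemannian manifold $(F,g_0)$ of dimension $n\geq1$. Let $F^\circ$ be a dense open invariant set on which $W$ acts freely, and let $\mathcal{D}$ be the space of smooth $W$-invariant functions with compact support in $F^\circ$. Let $\chi\co W\to\R$ be a class function with $\chi(w^{-1})=\chi(w)$. Suppose that
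\[
    \Phi=\sum_{w\in W}\chi(w)\,\tau(F,w)
\]
is the same function of $t$ for all of the metrics $e^{2f}g_0$ with $f\in\mathcal{D}$. Then $\chi(w)=0$ whenever $(F,w)$ is nonrigid.
\end{lemma}

\begin{proof}
Suppose first that $n=1$. Then $F$ is a circle, and its length $L$ ranges over a nondegenerate interval as $f$ varies. The reflections contribute a constant to $\Phi$. A rotation $w$ moves points through a fraction $\alpha_w\in(-\frac12,\frac12]$ of the length. This fraction is a multiple of $1/|W|$, and so by continuity is independent of $f$. With $s=t/L^2$, the rotations contribute
\[
    \Psi(s)=(4\pi s)^{-1/2}\sum_{w\text{ a rotation}}\chi(w)\sum_{m\in\Z}e^{-(m+\alpha_w)^2/4s}.
\]
Since $\Psi(t/L^2)$ is independent of $L$ for each $t$, the function $\Psi$ is constant. Suppose that $\chi$ is nonzero on some rotation, and let $\alpha$ be the least value of $|\alpha_w|$ among such rotations. It is attained only at one element and its inverse. Hence $\Psi(s)\sim Cs^{-1/2}e^{-\alpha^2/4s}$ as $s\to0^+$, with $C\neq0$. No constant function has this behavior.

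Now let $n\geq2$. Write $p_t(x,y)$ for the heat kernel and $d$ for the distance. We use Varadhan's formula \cite{varadhan,norris}, valid for all points of a closed connected manifold:
\begin{equation}
\label{eq-varadhan}
    \lim_{t\to0^+}4t\log p_t(x,y)=-d(x,y)^2.
\end{equation}

\emph{Step 1.} We claim that $\chi(1)=0$ and that, for each metric $g=e^{2f_0}g_0$ with $f_0\in\mathcal{D}$,
\begin{equation}
\label{eq-pointwise}
    \sum_{w\in W}\chi(w)\,p_t(x,wx)=0\qquad\text{for all }x\in F,\ t>0.
\end{equation}

The operator $\sum_w\chi(w)w^\ast$ is self-adjoint and commutes with $\Delta$. Choose a real orthonormal basis $\{u_j\}$ of common eigenfunctions, with eigenvalues $c_j$ for this operator and $\lambda_j$ for $\Delta$. Put $k_\lambda=\sum_{\lambda_j=\lambda}c_ju_j^2$. The left side of Equation~\eqref{eq-pointwise} is $\sum_\lambda e^{-\lambda t}k_\lambda(x)$. It is $W$-invariant because $\chi$ is a class function, and so each $k_\lambda$ is $W$-invariant.

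For $f\in\mathcal{D}$, the Laplacian of $e^{2sf}g$ is
\[
    \Delta_su=e^{-2sf}\big(\Delta u-(n-2)s\langle df,du\rangle\big).
\]
Let $\dot\Delta$ be its derivative at $s=0$. Integration by parts gives
\[
    \langle\dot\Delta u_j,u_j\rangle
    =-\int_Ff\,\Big(2\lambda_j+\frac{n-2}{2}\Delta\Big)(u_j^2).
\]
By Duhamel's formula \cite[Section 2.7]{bgv}, the derivative of $e^{-t\Delta_s}$ at $s=0$ is $-\int_0^te^{-(t-r)\Delta}\dot\Delta e^{-r\Delta}\,dr$. Since $w^\ast$ commutes with $\Delta$, the derivative of $\tau(F,w)$ is $-t\Tr(w^\ast\dot\Delta e^{-t\Delta})$. Therefore
\[
    0=\frac{d\Phi}{ds}\Big|_{s=0}
    =t\sum_\lambda e^{-\lambda t}\int_Ff\,\Big(2\lambda+\frac{n-2}{2}\Delta\Big)k_\lambda
\]
for all $t>0$, and so each integral vanishes. The invariant function $(2\lambda+\frac{n-2}{2}\Delta)k_\lambda$ is thus orthogonal to $\mathcal{D}$. It vanishes on $F^\circ$, and hence on $F$. For $\lambda>0$, the operator $2\lambda+\frac{n-2}{2}\Delta$ is positive definite, so $k_\lambda=0$.

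It follows that the left side of Equation~\eqref{eq-pointwise} is the constant $k_0$. For $x\in F^\circ$ and $t\to0^+$, we have $p_t(x,x)\to\infty$, while $p_t(x,wx)\to0$ if $w\neq1$. This forces $\chi(1)=0$ and then $k_0=0$, proving the claim.

\emph{Step 2.} Fix $x\in F^\circ$ and a closed smooth ball $\Omega\subseteq F^\circ$ around $x$ whose translates under $W$ are disjoint. Since $n\geq2$, its boundary is connected. Choose $f_0\in\mathcal{D}$ supported in the interiors of the translates, and so large near $x$ that, in the metric $g=e^{2f_0}g_0$, the distance from $x$ to $\partial\Omega$ exceeds the intrinsic diameter of $\partial\Omega$.

Let $v,w\in W$ with $v\notin\{1,w\}$. A path from $x$ to $wx$ through $vx$ must enter and leave $v\Omega$. It can be shortened by following the boundary of $v\Omega$ instead. Thus, for the metric $g$,
\begin{equation}
\label{eq-strict}
    d(x,vx)+d(vx,wx)>d(x,wx)\qquad\text{if }v\notin\{1,w\}.
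\end{equation}

\emph{Step 3.} Suppose that the support $S$ of $\chi$ is nonempty. Choose $w_0\in S$ so that $d_0=d(x,w_0x)$ is minimal. Then $d_0>0$ because $1\notin S$. Put $S'=S\smallsetminus\{w_0,w_0^{-1}\}$. Let $\gamma$ be a unit speed minimizing geodesic from $x$ to $w_0x$, and let $y=\gamma(\varepsilon)\in F^\circ$. We claim that for small $\varepsilon>0$,
\begin{equation}
\label{eq-avoid}
    d(x,vy)+d(vy,wx)>d_0\qquad\text{for all }v\in W,\ w\in S'.
\end{equation}
For $v\notin\{1,w\}$, this follows from \eqref{eq-strict} by continuity. Suppose it fails for $v=1$. Then $\gamma|_{[0,\varepsilon]}$, followed by a shortest path from $y$ to $wx$, is a minimizing path of length $d_0$. It is therefore a geodesic, and coincides with $\gamma$. This gives $wx=w_0x$ and so $w=w_0$, which is excluded. For $v=w$, the left side equals $d(x,y)+d(y,w^{-1}x)$, and the previous case applies to $w^{-1}\in S'$.

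By \eqref{eq-avoid}, there are $\delta>0$ and a neighborhood $U\subseteq F^\circ$ of $y$ such that, for $w\in S'$, every path from $x$ to $wx$ meeting $WU$ has length at least $d_0+\delta$. Choose $f\in\mathcal{D}$ supported in $WU$ with $f\leq0$, $f(y)<0$, and $e^{\min f}(d_0+\delta)>d_0$. In the metric $e^{2f}g$, the curve $\gamma$ is shorter than $d_0$, while every path from $x$ to $wx$ with $w\in S'$ still has length at least $d_0$.

For this last metric, Equation~\eqref{eq-varadhan} gives $p_t(x,wx)/p_t(x,w_0x)\to0$ as $t\to0^+$ for each $w\in S'$. Also $p_t(x,w_0^{-1}x)=p_t(x,w_0x)$ and $\chi(w_0^{-1})=\chi(w_0)$. Dividing Equation~\eqref{eq-pointwise} by $p_t(x,w_0x)$ and letting $t\to0^+$ yields $\chi(w_0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For an invariant metric, each isometry class of pairs is a union of $G$-orbits. So (i) implies (ii) by Theorem~\ref{thm-sufficient}. Clearly (ii) implies (iii).

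\emph{(ii) implies (i).} Let $\mathcal{F}$ be the finite set of components of fixed point sets of subgroups of $G$. For $F\in\mathcal{F}$, let $G_F=\{\sigma\in G:\sigma F=F\}$, and let $W_F$ be the group of diffeomorphisms of $F$ induced by $G_F$. Only pairs $(F,w)$ with $F\in\mathcal{F}$ and $w\in W_F$ can have nonzero weight. If $\mathcal{C}$ is the $G$-orbit of such a pair, set
\[
    \chi_F(w)=\frac{\mu_{H_1}(\mathcal{C})-\mu_{H_2}(\mathcal{C})}{|\mathcal{C}|}.
\]
Then $\chi_F$ is a class function on $W_F$. Replacing $h$ by $h^{-1}$ in Definition~\ref{def-weight} shows that $\chi_F(w^{-1})=\chi_F(w)$. Put $\Phi_F=\sum_{w\in W_F}\chi_F(w)\tau(F,w)$. For each invariant metric, $\Phi_{\sigma F}=\Phi_F$ for all $\sigma\in G$, and Equation~\eqref{eq-weights} and (ii) give
\begin{equation}
\label{eq-total}
    \sum_{F\in\mathcal{F}}\Phi_F=0.
\end{equation}

Suppose that $\chi_F(w)\neq0$ for some nonrigid pair, and choose such an $F$ of largest dimension. Let $\Sigma$ be the union of the members of $\mathcal{F}$ that do not contain $F$, and let $F^\circ=F\smallsetminus\Sigma$. The intersection of two members of $\mathcal{F}$ is a union of members of $\mathcal{F}$. So $F\cap\Sigma$ is a finite union of closed submanifolds of smaller dimension, and $F^\circ$ is open, dense, and $W_F$-invariant. For $x\in F^\circ$, the component through $x$ of the fixed point set of the isotropy group $G_x$ contains $F$. Thus $G_x$ fixes $F$ pointwise, and $W_F$ acts freely on $F^\circ$.

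Let $f$ be a smooth $W_F$-invariant function with compact support in $F^\circ$. Extend it to a smooth function $f_1$ on $M$ that vanishes on $\Sigma$, and set
\[
    \tilde f=\frac{1}{|G_F|}\sum_{\sigma\in G}f_1\circ\sigma.
\]
This function is $G$-invariant. It restricts to $f$ on $F$, because $\sigma F\subseteq\Sigma$ for $\sigma\notin G_F$. It vanishes on each $F'\in\mathcal{F}$ that contains no translate of $F$, because all translates of such an $F'$ lie in $\Sigma$.

Fix an invariant metric $g$, and compare Equation~\eqref{eq-total} for $g$ and for $e^{2\tilde f}g$. If $F'$ contains no translate of $F$, then $\Phi_{F'}$ is unchanged. If $F'$ properly contains a translate of $F$, then $\dim F'>\dim F\geq1$. In that case every pair $(F',w')$ is nonrigid, so $\chi_{F'}=0$ by the choice of $F$. The remaining terms sum to $[G:G_F]\Phi_F$. Hence $\Phi_F$ is independent of $f$, which contradicts Lemma~\ref{lem-variation}.

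The weights therefore agree on every orbit of nonrigid pairs. Equation~\eqref{eq-total} now says that they agree on the set of rigid pairs.

\emph{(iii) implies (ii).} Let $g_0$ belong to the open set in (iii), let $g_1$ be any invariant metric, and put $g_s=(1-s)g_0+sg_1$. For $i=1,2$, conjugate the $g_s$-Laplacian of the $\Gamma$-sectors of $H_i\backslash M$ by the square root of the ratio of the volume densities of $g_s$ and $g_0$. The resulting operators are self-adjoint on a fixed Hilbert space and have compact resolvent. Their common domain is the Sobolev space of order two, and their coefficients are analytic in $s$ near $[0,1]$. They thus form a self-adjoint holomorphic family of type (A). By \cite[Theorem VII.3.9]{kato}, their eigenvalues are enumerated, with multiplicity, by real analytic functions $\lambda_j^{(i)}(s)$ on $[0,1]$.

Two distinct analytic functions agree at only finitely many points of $[0,1]$. So for all but countably many $s$, two of the functions $\lambda_j^{(i)}$ agree at $s$ only if they are identical. Choose such an $s$ small enough that $g_s$ lies in the given open set. The equality of the $\Gamma$-spectra at $s$ matches the functions $\lambda_j^{(1)}$ bijectively with identical functions $\lambda_j^{(2)}$. Hence the $\Gamma$-spectra also agree at $s=1$.

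Finally, by the min-max principle, the $j$th eigenvalue in the $\Gamma$-spectrum depends continuously on the metric. So the metrics giving $\Gamma$-isospectral quotients form a closed set. If (iii) fails, its complement is open and dense.
\end{proof}

\begin{remark}
Suppose that $G$ acts effectively on a connected manifold $M$ of dimension at least $2$. Then condition (i) for the pairs $(M,w)$ says that $H_1$ and $H_2$ are almost conjugate. If $\Gamma$ is trivial, there are no other conditions, and we recover the generic converse of Pesce \cite{pesce}. For any $\Gamma$, it follows that for a generic invariant metric, $\Gamma$-isospectral quotients are isospectral. This contrasts with Example~\ref{ex-ranks}.
\end{remark}

\subsection{A group-theoretic criterion}
\label{subsec-Algebraic}

We now remove the dependence on the action.

\begin{definition}
Let $\Lambda$ be a finitely generated group. Finite subgroups $H_1$ and $H_2$ of a group $G$ are \emph{$\Lambda$-almost conjugate} if $\Hom(\Lambda,H_1)$ and $\Hom(\Lambda,H_2)$ contain equally many elements of each $G$-conjugacy class in $\Hom(\Lambda,G)$.
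\end{definition}

For $\Lambda=\Z$, this is almost conjugacy. Conditions like (b) below, imposed on a subgroup-closed class of groups, were studied by Sutherland in connection with number fields \cite[Proposition 2.2]{sutherland}.

\begin{corollary}
\label{cor-algebraic}
For subgroups $H_1$ and $H_2$ of a finite group $G$, the following are equivalent.
\begin{enumerate}
\item[(a)] The subgroups $H_1$ and $H_2$ are $(\Gamma\times\Z)$-almost conjugate.
\item[(b)] We have $|(G/H_1)^L|=|(G/H_2)^L|$ for each $L\leq G$ that is a quotient of $\Gamma\times\Z$.
\item[(c)] For every isometric action of $G$ on a closed Riemannian manifold $M$, the orbifolds $H_1\backslash M$ and $H_2\backslash M$ are $\Gamma$-isospectral.
\end{enumerate}
Moreover, (a) implies (c) for finite subgroups of an arbitrary group $G$.
\end{corollary}

\begin{proof}
Assume (a), with $G$ arbitrary. Counting the homomorphisms that are trivial on $\Gamma$ gives $|H_1|=|H_2|$. The trace $\tau(M\fix{\varphi},h)$ depends only on the $G$-conjugacy class of $(\varphi,h)$, so (c) follows from Lemma~\ref{lem-trace}.

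Now let $G$ be finite. Let $\mathcal{A}\subseteq\Hom(\Gamma\times\Z,G)$ be a conjugation-invariant set whose members all have image conjugate to $L$. Count the ways to choose a member of $\mathcal{A}$ together with a point of $G/H$ fixed by its image. Doing so in two ways gives
\begin{equation}
\label{eq-marks}
    \frac{|\mathcal{A}\cap\Hom(\Gamma\times\Z,H)|}{|H|}
    =\frac{|\mathcal{A}|}{|G|}\,|(G/H)^L|.
\end{equation}
Each of (a) and (b) implies $|H_1|=|H_2|$. Taking $\mathcal{A}$ to be a conjugacy class thus shows that they are equivalent.

Assume (c). Let $S=\bigsqcup_{K\leq G}G/K$, and let $M$ be the unit sphere in the permutation representation $(\R^3)^S$. For each $K\leq G$, the fixed point set $M^K$ is a sphere of dimension at least $2$ whose pointwise stabilizer is exactly $K$. Let $(\varphi,h)\in\Hom(\Gamma\times\Z,G)$ have image $L$, and let $\mathcal{C}$ be the orbit of the nonrigid pair $(M\fix{\varphi},h)$. This pair determines $\varphi(\Gamma)$ and the coset $h\varphi(\Gamma)$, and hence determines $L$. So Equation~\eqref{eq-marks} applies to the nonempty set $\mathcal{A}$ of all $(\varphi',h')$ whose pair lies in $\mathcal{C}$, and its left side is $\mu_H(\mathcal{C})$. Theorem~\ref{thm-main} now gives (b).
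\end{proof}

\subsection{Examples with different isotropy}
\label{subsec-Examples}

Our first example follows \cite{ssw} in using regular representations of $p$-groups. The orbifolds of \cite{ssw} are distinguished by their $\Z$-spectra \cite[Section 3.1]{fps}, but those below are not.

\begin{example}
\label{ex-spheres}
Let $p$ be an odd prime, and let $\F_q$ denote the field with $q$ elements. Choose linear maps $m_1$ and $m_2$ from $\F_p^3$ to the $2\times2$ matrices over $\F_p$ as follows. The image of $m_1$ is $\F_{p^2}$, acting on itself by multiplication. The image of $m_2$ is the space of symmetric matrices. In both cases, the map $y\mapsto m_i(y)x$ is onto $\F_p^2$ for each nonzero $x\in\F_p^2$. Let $H_i$ be $\F_p^2\times\F_p^3\times\F_p^2$ with the product
\[
    (x,y,z)(x',y',z')=\big(x+x',\,y+y',\,z+z'+m_i(y')x\big).
\]
This is a group of order $p^7$ and exponent $p$. Two elements commute exactly when $m_i(y')x=m_i(y)x'$. This equation has $p^6$ solutions $(y,y')$ if $x=x'=0$, and $p^4$ solutions otherwise. So $H_1$ and $H_2$ have equally many commuting pairs. In each group, $1+(p+1)(p^7-1)$ of these pairs generate a cyclic subgroup. Hence each of the groups $1$, $\Z_p$, and $(\Z_p)^2$ has equally many embeddings in $H_1$ and in $H_2$.

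Embed both groups in the symmetric group $G=S_{p^7}$ by their regular representations. The image of a homomorphism $\Z^2\to H_i$ acts freely, so the $G$-conjugacy class of the homomorphism is determined by its kernel. By the above count, each kernel occurs equally often for $i=1$ and $i=2$. Thus $H_1$ and $H_2$ are $\Z^2$-almost conjugate. By Corollary~\ref{cor-algebraic}, the quotients $O_i=H_i\backslash\mathbb{S}^{p^7-1}$ of the round sphere are $\Z$-isospectral.

The centralizer of $(x,y,z)$ has index $p^2$ if $x\neq0$, and index $p^{\operatorname{rank}m_i(y)}$ if $x=0$. So $H_2$ has a centralizer of index $p$, and $H_1$ has none. In particular, $H_1\not\cong H_2$. As $H_i$ fixes a point of the sphere, the largest isotropy groups of $O_1$ and $O_2$ are not isomorphic.

For $h\neq1$ in $H_i$, the $\Z$-sector of $h$ has the spectrum of the quotient of $\mathbb{S}^{p^6-1}$ by an effective action of $C_{H_i}(h)/\langle h\rangle$. This spectrum determines the dimension and volume of that quotient \cite{farsi}, and hence determines $|C_{H_i}(h)|$. Therefore some $\Z$-sector of $O_2$ is isospectral to no $\Z$-sector of $O_1$. No argument that matches sectors, and in particular not Theorem~\ref{thm-fps}, applies to these orbifolds.
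\end{example}

By Proposition~\ref{prop-decomp}(c), the maximal isotropy order is determined by all of the $\Gamma$-spectra together. Our last result shows that a class of groups can have this property only if every finite group is a quotient of one of its members. It extends the negative result of \cite{rsw} from the usual spectrum to infinite families of $\Gamma$-spectra.

\begin{theorem}
\label{thm-isotropy}
Let $B$ be a nontrivial finite group with trivial center. There are compact, connected, effective Riemannian orbifolds $O_1$ and $O_2$, with a common finite Riemannian manifold cover, such that:
\begin{enumerate}
\item[(a)] the group $B$ is an isotropy group of $O_1$, while every isotropy group of $O_2$ is isomorphic to a proper subgroup of $B$;
\item[(b)] the orbifolds are $\Gamma$-isospectral if and only if $B$ is not a quotient of $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
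We use Burnside's table of marks \cite[Chapter XII]{burnside}. For any finite group $B$, the matrix $\big(|(B/J)^K|\big)$, indexed by conjugacy classes of subgroups listed by size, is triangular with nonzero diagonal. Thus a finite $B$-set is determined by the numbers of points fixed by the subgroups of $B$. Inverting the matrix and clearing denominators gives finite $B$-sets $X_1$ and $X_2$ with $|X_1^K|=|X_2^K|$ for every proper subgroup $K$, and with $|X_1^B|\neq|X_2^B|$. Adding a free orbit to each, we may assume that both are faithful. They have the same cardinality $n$, and so define embeddings $\rho_1,\rho_2\co B\to G=S_n$.

Let $H_i=\rho_i(B)$. These subgroups fix different numbers of points, so they are not conjugate. On the other hand, $X_1$ and $X_2$ are isomorphic as $K$-sets for each proper subgroup $K$. Hence $\rho_1\alpha$ and $\rho_2\alpha$ are conjugate for each nonsurjective homomorphism $\alpha$ into $B$. Suppose that $B$ is not a quotient of $\Gamma$. Since $B$ has trivial center, it is not a quotient of $\Gamma\times\Z$ either. So $H_1$ and $H_2$ are $(\Gamma\times\Z)$-almost conjugate.

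Let $\Sigma$ be the unit sphere in the complex regular representation of $H_1$, and let $m\geq3$ be its dimension. It has both a fixed point and a free orbit. Let $P$ be a closed connected $m$-manifold with a free $G$-action, for instance a suitable regular cover of a connected sum of copies of $\mathbb{S}^1\times\mathbb{S}^{m-1}$. Remove small disjoint balls around one free orbit in $P$ and around one free orbit in $G\times_{H_1}\Sigma$, and glue the boundaries equivariantly. The result is a closed connected $G$-manifold $M$ with a free orbit. Each of its isotropy groups lies in a conjugate of $H_1$, and $H_1$ itself occurs.

Give $M$ an invariant metric, and let $O_i=H_i\backslash M$. As $H_2$ lies in no conjugate of $H_1$, we have (a). By Corollary~\ref{cor-algebraic}, the orbifolds are $\Gamma$-isospectral whenever $B$ is not a quotient of $\Gamma$. This includes all groups of order less than $|B|$. So Proposition~\ref{prop-decomp}(c) and Equation~\eqref{eq-decomp} give
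\[
    \HT_\Gamma(O_1)-\HT_\Gamma(O_2)=\nu_B(\Gamma)\,\HT_B^\ast(O_1)
\]
for every $\Gamma$. Since $\HT_B^\ast(O_1)\neq0$, this proves (b).
\end{proof}

\begin{example}
Taking $B$ to be the alternating group of degree $5$ gives orbifolds with different maximal isotropy orders that are $\Gamma$-isospectral for every finitely generated solvable group $\Gamma$, and in particular for every $\Z^\ell$.

More generally, suppose that a finite group $B_0$ is not a quotient of any member of a class of finitely generated groups. The regular wreath product $B=S_3\wr B_0$ has trivial center and surjects onto $B_0$. By Theorem~\ref{thm-isotropy}, the $\Gamma$-spectra of the whole class do not determine the maximal isotropy order. With $B_0=(\Z_2)^{d+1}$, this applies to the class of all groups generated by $d$ elements, and hence to any finite collection of finitely generated groups.
\end{example}

\begin{thebibliography}{99}

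\bibitem{bu}
S.~Bando and H.~Urakawa, \emph{Generic properties of the eigenvalue of the Laplacian for compact Riemannian manifolds}, T\^ohoku Math. J. \textbf{35} (1983), 155--172.

\bibitem{bgv}
N.~Berline, E.~Getzler, and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{burnside}
W.~Burnside, \emph{Theory of groups of finite order}, 2nd ed., Cambridge University Press, 1911.

\bibitem{dfpr}
J.~D. Dixon, E.~W. Formanek, J.~C. Poland, and L.~Ribes, \emph{Profinite completions and isomorphic finite quotients}, J. Pure Appl. Algebra \textbf{23} (1982), 227--231.

\bibitem{dggw}
E.~B. Dryden, C.~S. Gordon, S.~J. Greenwald, and D.~L. Webb, \emph{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math. J. \textbf{56} (2008), 205--238.

\bibitem{dsst}
W.~DuVal, J.~Schulte, C.~Seaton, and B.~Taylor, \emph{Classifying closed $2$-orbifolds with Euler characteristics}, Glasg. Math. J. \textbf{52} (2010), 555--574.

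\bibitem{farsi}
C.~Farsi, \emph{Orbifold spectral theory}, Rocky Mountain J. Math. \textbf{31} (2001), 215--235.

\bibitem{fps}
C.~Farsi, E.~Proctor, and C.~Seaton, \emph{$\Gamma$-extensions of the spectrum of an orbifold}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3881--3905; arXiv:1207.5728.

\bibitem{kato}
T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{lovasz}
L.~Lov\'asz, \emph{Operations with structures}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 321--328.

\bibitem{mr}
R.~J. Miatello and J.~P. Rossetti, \emph{Flat manifolds isospectral on $p$-forms}, J. Geom. Anal. \textbf{11} (2001), 649--667.

\bibitem{ms}
E.~Morozov and E.~Shelukhin, \emph{Generic equivariant simplicity of the spectrum of Laplace-type operators with finite symmetry}, preprint, 2026, arXiv:2611.15832.

\bibitem{norris}
J.~R. Norris, \emph{Heat kernel asymptotics and the distance function in Lipschitz Riemannian manifolds}, Acta Math. \textbf{179} (1997), 79--103.

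\bibitem{parz}
O.~Parzanchevski, \emph{On $G$-sets and isospectrality}, Ann. Inst. Fourier \textbf{63} (2013), 2307--2329.

\bibitem{pesce}
H.~Pesce, \emph{Une r\'eciproque g\'en\'erique du th\'eor\`eme de Sunada}, Compositio Math. \textbf{109} (1997), 357--365.

\bibitem{rsw}
J.~P. Rossetti, D.~Schueth, and M.~Weilandt, \emph{Isospectral orbifolds with different maximal isotropy orders}, Ann. Global Anal. Geom. \textbf{34} (2008), 351--366.

\bibitem{ssw}
N.~Shams, E.~Stanhope, and D.~L. Webb, \emph{One cannot hear orbifold isotropy type}, Arch. Math. (Basel) \textbf{87} (2006), 375--384.

\bibitem{sunada}
T.~Sunada, \emph{Riemannian coverings and isospectral manifolds}, Ann. of Math. (2) \textbf{121} (1985), 169--186.

\bibitem{sutherland}
A.~V. Sutherland, \emph{Stronger arithmetic equivalence}, Discrete Anal. (2021), Paper No. 23.

\bibitem{sutton}
C.~J. Sutton, \emph{Equivariant isospectrality and Sunada's method}, Arch. Math. (Basel) \textbf{95} (2010), 75--85.

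\bibitem{tadman}
L.~Tadman, \emph{The Sunada method on metric measure spaces}, preprint, 2026, arXiv:2608.28562.

\bibitem{tamanoi}
H.~Tamanoi, \emph{Generalized orbifold Euler characteristic of symmetric products and equivariant Morava $K$-theory}, Algebr. Geom. Topol. \textbf{1} (2001), 115--141.

\bibitem{varadhan}
S.~R.~S. Varadhan, \emph{On the behavior of the fundamental solution of the heat equation with variable coefficients}, Comm. Pure Appl. Math. \textbf{20} (1967), 431--455.

\bibitem{zelditch}
S.~Zelditch, \emph{On the generic spectrum of a Riemannian cover}, Ann. Inst. Fourier \textbf{40} (1990), 407--442.

\end{thebibliography}

\end{document}
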